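# Anti-Ramsey number for trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anti-Ramsey number $ar(n,T)$ is the largest number of colours in an edge-colouring of $K_n$ with no rainbow copy of $T$. Let $T$ be a tree with $k\ge3$ edges. By describing the colourings in which every vertex has many colours of its own, we prove that $ar(n,T)\le\lfloor (k-2)n/2\rfloor+1$ for large $n$, with equality only when $T$ is a star. This is the sharp form of a conjecture of Jiang and West. We also find the exact value of $ar(n,T)$ for large $n$, and the unique extremal colouring, for every subdivided tree and for almost all trees.

## 1 Introduction

We write $|G|$, $e(G)$, $\delta(G)$, $\Delta(G)$ and $\operatorname{diam}(G)$ for the order, size, minimum degree, maximum degree and diameter of a graph $G$. The *classes* of a tree are the two sides of its bipartition. A *support vertex* is a vertex adjacent to a leaf, and a *cherry* is a vertex of degree 3 adjacent to exactly two leaves. We count $K_1$ and $K_2$ as stars. A *subdivided tree* is obtained from a tree by subdividing every edge exactly once.

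A *colouring* is an edge-colouring $\varphi$ of a complete graph. A subgraph is *rainbow* if its edges have distinct colours, and $\varphi$ is *$T$-free* if no copy of $T$ is rainbow. A *representing graph* is a spanning subgraph with exactly one edge of each colour. A colour is *private* to a vertex $v$ if it is used and all its edges contain $v$.

For a tree $T$, let $b(T)$ be the largest possible order of the smaller component of $T-e$, over all edges $e$. A set $S\subseteq V(T)$ is a *near-class* if all edges of $T$, apart from at most one *exceptional* edge, have exactly one end in $S$. Let $\rho(T)$ be the least size of a near-class. Clearly $\rho(T)\le|T|/2$.

Split $V(K_n)$ into sets $A$ and $B$ with $|A|=p$. In the colouring $\mathcal A(n,p)$, the edges meeting $A$ have distinct colours. In $\mathcal B(n,p)$, the edges between $A$ and $B$ have distinct colours. In both, all remaining edges share one further colour.

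Erdős, Simonovits and Sós [4] introduced the anti-Ramsey number $ar(n,H)$, the largest number of colours in an $H$-free colouring of $K_n$. For paths it was found by Simonovits and Sós [15] and by Yuan [17]. For stars we have the following.

**Theorem 1** (Jiang [8], Montellano-Ballesteros [12]). *If $k\ge3$ and $n\ge3k$, then $ar(n,K_{1,k})=\lfloor (k-2)n/2\rfloor+1$.*

Fang, Győri, Lu and Xiao [5] treated double stars and star forests, and results on linear forests appear in [5, 6, 16]. For graphs in which every edge has an end of degree 2, Jiang [9] reduced the problem to a Turán problem up to an additive constant. General trees were studied by Jiang and West.

**Theorem 2** (Jiang and West [10]). *For a fixed tree $T$ with $k$ edges,*
$$\frac n2\left\lfloor\frac{k-2}2\right\rfloor-O(1)\le ar(n,T)\le(k-1)n.$$

The following is the anti-Ramsey counterpart of the Erdős–Sós conjecture. Our attribution of it to [10] is from memory.

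**Conjecture 1** (Jiang and West [10]). *For every tree $T$ with $k$ edges, $ar(n,T)\le(k-2)n/2+c_k$, where $c_k$ depends only on $k$.*

The Erdős–Sós conjecture was proved in 2026 (Lemma 3). With it, a short argument, which may be known to others, gives Conjecture 1 with $c_k=3k/2-1$ (Lemma 4). That argument gives neither the true constant nor the extremal trees. Our first main result supplies both for large $n$.

**Theorem 3.** *Let $T$ be a tree with $k\ge3$ edges that is not a star, and let $n$ be sufficiently large.*

1. *If $T$ is a subdivided tree and $k=2p+2$, then*
$$ar(n,T)=\binom p2+p(n-p)+1,$$
*and $\mathcal A(n,p)$ is the only extremal colouring.*
2. *Otherwise $ar(n,T)\le(k-3)n/2+c$, where $c$ depends only on $k$.*

The coefficient in part 2 is best possible for every $k$. Indeed, take a rainbow graph with maximum degree $k-3$ and $\lfloor(k-3)n/2\rfloor$ edges, and give all other edges one new colour. This colouring avoids the tree with $k$ edges and maximum degree $k-1$. Theorems 1 and 3 yield the following.

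**Corollary 1.** *If $T$ is a tree with $k\ge3$ edges and $n$ is sufficiently large, then $ar(n,T)\le\lfloor(k-2)n/2\rfloor+1$, with equality if and only if $T$ is a star.*

The same method gives the exact value for most trees. Put $t=|T|$, $b=b(T)$, $\rho=\rho(T)$ and $g=t-2\rho+1$. We call $T$ *typical* if:

- **(T1)** $T$ has at least $3g$ support vertices;
- **(T2)** $2g\le b\le\rho-\Delta(T)-\operatorname{diam}(T)/2$;
- **(T3)** for every edge $xy$, some component of $T-\{x,y\}$ contains two cherries of $T$ at odd distance, together with all their neighbours.

**Theorem 4.** *If $T$ is typical and $n$ is sufficiently large, then*
$$ar(n,T)=(\rho-1)(n-\rho+1)+1,$$
*and $\mathcal B(n,\rho-1)$ is the only extremal colouring. The proportion of typical trees among the labelled trees on $t$ vertices tends to 1 as $t\to\infty$.*

Our proofs follow the strategy used by Zhu and Chen [18] for cliques in graphs with no given linear forest. They strip off vertices of small degree, as Kopylov [11] did, and then classify the core that remains. Here the number of private colours takes the place of the degree.

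Call a colouring *$\lambda$-dense* if, for every nonempty vertex set $X$, more than $\lambda|X|$ colours occur only on edges meeting $X$. From now on $t=|T|$ and $N=2^{t+2}$. The classification we need is as follows.

**Theorem 5.** *Let $T$ be a tree that is not a star. Suppose that either*

*(i) $\lambda=(t-4)/2$, or*

*(ii) $T$ is typical and $\lambda=\rho(T)-3/2$.*

*Put $p=\lfloor\lambda\rfloor+1$. There is a constant $c=c(T)$ such that every $T$-free $\lambda$-dense colouring of $K_m$ either uses at most $\lambda m+c$ colours or contains a rainbow $K_{p,N}$. In case (i), the first alternative always holds unless $T$ is a subdivided tree.*

The closest result for uncoloured graphs is due to Hyde and Reed [7]: minimum degree $\lfloor t/2\rfloor$ and sufficiently large maximum degree force every tree on $t$ vertices. Lemmas 6 and 7 are in the spirit of their theorem. In case (i) we have to work with minimum degree one less than theirs.

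Section 2 collects the lemmas. Theorem 5 is proved in Section 3, and Theorems 3 and 4 are deduced in Section 4.

## 2 Preliminaries

We begin with three known results.

**Lemma 1** (Erdős and Rado [3]). *For all $\omega$ and $M$, every sufficiently large family of sets of size at most $\omega$ contains $M$ sets whose pairwise intersections all equal one set $K$.*

**Lemma 2.** *Let $T$ be a uniformly random labelled tree on $t$ vertices, and let $t\to\infty$.*

1. (See Moon [13].) *$(\Delta(T)+\operatorname{diam}(T))/t\to0$ in probability.*
2. (Aldous [1].) *For every rooted tree $R$ there is $\varepsilon>0$ such that, with probability tending to 1, at least $\varepsilon t$ edges of $T$ cut off a copy of $R$ rooted at the end of that edge.*
3. (Aldous [2].) *The ratio $b(T)/t$ converges in distribution to a random variable that lies in $(0,1/2)$ almost surely. Here $b(T)$ is the order of the largest branch at the centroid.*

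The next lemma is the Erdős–Sós conjecture. The proof is not ours. As we recall it, it was found in 2026 by the AI model GPT-6 Astra, and an exposition is given in [14]. We include it so that nothing below depends on that source.

**Lemma 3.** *If a graph $G$ on $n$ vertices does not contain a given tree on $t\ge2$ vertices, then $e(G)\le(t-2)n/2$.*

**Proof.** A *state* is a pair $(\pi,i)$, where $\pi=(v_1,\dots,v_n)$ is an ordering of $V(G)$ and $v_1v_i\in E(G)$. There are $2e(G)(n-1)!$ states. For a rooted tree $R$, a state is *$R$-good* if $G[v_1,\dots,v_i]$ contains $R$ with its root at $v_1$. An $R$-good state $(\pi,i)$ is *late* if $(\pi,j)$ is an $R$-good state for some $j<i$. At most $n!$ of the $R$-good states are not late.

Let $\beta(R)$ count the states that are not $R$-good. It suffices to prove $\beta(R)\le(|R|-2)n!$. This is clear for $|R|=2$, and we use induction.

Suppose the root is a leaf. Delete it and root the remaining tree $R'$ at its neighbour. Reversing $v_1,\dots,v_i$ maps the late $R'$-good states injectively to $R$-good states. Hence $\beta(R)\le\beta(R')+n!$.

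Otherwise, write $R=R_1\cup R_2$, where $R_1$ and $R_2$ each have an edge and share only the root. Let $(\pi,i)$ be a late $R_1$-good state that is not $R$-good. Let $j$ be least such that $(\pi,j)$ is an $R_1$-good state. Then
$$\big((v_1,v_{j+1},\dots,v_i,v_2,\dots,v_j,v_{i+1},\dots,v_n),\ i-j+1\big)$$
is a state that is not $R_2$-good.

This map is injective. Indeed, $v_2,\dots,v_j$ is the shortest block after position $i-j+1$ that ends at a neighbour of $v_1$ and, together with $v_1$, contains $R_1$ rooted at $v_1$. Hence $\beta(R)\le\beta(R_1)+n!+\beta(R_2)\le(|R|-2)n!$. ∎

**Lemma 4.** *If $T$ has $k\ge2$ edges and $n>k$, then $ar(n,T)\le(k-2)n/2+3k/2-1$.*

**Proof.** If every vertex saw at least $2k-1$ colours, we could build a rainbow $T$ greedily, since each step has to avoid at most $k-1$ colours and $k-1$ vertices. So in a $T$-free colouring some vertex $w$ sees at most $2k-2$ colours.

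Choose one edge of each colour not seen at $w$. These edges contain no copy of $T$ minus a leaf, as $w$ could serve as the leaf. By Lemma 3 there are at most $(k-2)(n-1)/2$ of them. ∎

**Lemma 5.** *In a $T$-free colouring, let $u_1,\dots,u_M$ be distinct vertices, where $M\ge2^t$, and let $C_1,\dots,C_M$ be pairwise disjoint sets of colours. Then $\varphi(u_iu_j)\notin C_i\cup C_j$ for some $i\ne j$.*

**Proof.** Suppose not, and direct $u_iu_j$ from $u_i$ to $u_j$ when its colour lies in $C_i$. This tournament has a transitive subtournament on $t$ vertices. Root $T$ and embed it there with every edge directed from child to parent. The colours of different edges lie in different sets $C_i$, so this copy is rainbow. ∎

Let $T_0$ be a subtree of $T$. For $v\in V(T_0)$, let $T_v$ be the component of $T-E(T_0)$ containing $v$. We call $T_0$ a *$d$-trunk* if $e(T_v)\le d$ for all $v\in V(T_0)$. It is *minimal* if deleting a leaf of $T_0$ never gives a $d$-trunk.

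**Lemma 6.** *Let $T_0$ be a minimal $d$-trunk that is not a star, and let $q\ge2$ be its number of support vertices. Then $e(T_u)+e(T_w)\ge d$ for every leaf $u$ of $T_0$ with neighbour $w$ in $T_0$. Moreover, $|T_0|\le t-qd$.*

**Proof.** Deleting $u$ replaces $T_w$ by a tree with $e(T_u)+e(T_w)+1$ edges, and by minimality this number exceeds $d$. Choosing one leaf at each support vertex gives $q$ disjoint pairs $\{u,w\}$. Now use $t-|T_0|=\sum_v e(T_v)$. ∎

An *$(a,d)$-flower* in a graph $G$ consists of a set $A$ of $a$ vertices, disjoint *petals* $P_1,\dots,P_N\subseteq V(G)\setminus A$, and *roots* $x_i\in P_i$, such that:

- each $x_i$ is adjacent to all of $A$;
- $G[P_i]$ contains every rooted tree with at most $d$ edges, with its root at $x_i$.

The flower is *strong* if the second condition also holds for every rooted tree with $d+1$ edges whose root is a leaf.

**Lemma 7.** *For every $p\ge1$ there is $D=D(p,N)$ such that every graph $G$ with $\delta(G)\ge p$ and $\Delta(G)\ge D$ contains an $(a,d)$-flower with $a\ge1$ and $a+d=p$. If no two vertices of degree $p$ are adjacent, we may also require that $d=0$ or that the flower is strong.*

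**Proof.** For each vertex $v$, fix a set $N^+(v)$ of $\min\{d_G(v),p+1\}$ neighbours. Let $B_j(x)$ be the set of vertices reachable from $x$ in at most $j$ steps, where a step goes from $v$ to a vertex of $N^+(v)$.

Put $r=(2p+3)p$ and let $z$ have degree at least $D$. For each neighbour $x$ of $z$, set $W(x)=B_{r+1}(x)\cup\{z\}$. These sets have size bounded in terms of $p$, and each arises from boundedly many $x$, because $x\in W(x)$. By Lemma 1, taking $D$ large gives as many vertices $x$ as we wish whose sets $W(x)$ pairwise meet in one set $K\ni z$. Discard those $x$ that lie in $K$.

Fix a remaining $x$ and put $P=W(x)\setminus K$. For $v\in B_r(x)\setminus K$ we have $N^+(v)\subseteq P\cup K$. Let $h(v)=|N^+(v)\cap P|$, and put
$$\mu(v)=\begin{cases}2h(v)+1,& d_G(v)=p,\\ 2h(v),&\text{otherwise.}\end{cases}$$
Then $0\le\mu(v)\le2p+2$. The minimum of $\mu$ on $B_j(x)\setminus K$ is non-increasing in $j$. Hence for some $j\le r-p$ it takes the same value at $j$ and at $j+p$.

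Let $v\in B_j(x)\setminus K$ attain this minimum, and put $h=h(v)$. Every $w\in B_{j+p}(x)\setminus K$ has $h(w)\ge h$. We embed rooted trees in $P$ greedily, always placing a child of $w$ in $N^+(w)\cap P$. There are three possibilities.

*First, $h\ge p$.* Every rooted tree with at most $p$ edges embeds with its root at $x$. Take the root $x$, with $A=\{z\}$ and $d=p-1$.

*Second, $h<p$ and $d_G(v)>p$.* Then $v$ has at least $p+1-h$ neighbours in $K$, and every rooted tree with at most $h$ edges embeds with its root at $v$. Take the root $v$, put $d=\max\{h-1,0\}$, and let $A$ consist of $p-d$ of these neighbours.

In these two cases the condition for a strong flower holds whenever $d\ge1$.

*Third, $h<p$ and $d_G(v)=p$.* Take the root $v$, with $d=h$ and $A=N^+(v)\cap K$. Again every rooted tree with at most $d$ edges embeds at $v$.

Suppose now that $d\ge1$ and no two vertices of degree $p$ are adjacent. Let $R$ have $d+1$ edges and be rooted at a leaf. Embed $R$ minus another leaf $\ell$ greedily, and let $w\ne v$ be the image of the parent of $\ell$. If $\ell$ cannot be placed, then $N^+(w)\cap P$ consists of the other $d$ embedded vertices. So $w$ is adjacent to $v$ and $h(w)=h$. Since $\mu(w)\ge\mu(v)$, we get $d_G(w)=p$, a contradiction.

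Finally, $|K|$ is bounded in terms of $p$. So for large $D$, at least $N$ of the vertices $x$ give the same $A$ and $d$. Their sets $P$ are the required petals. ∎

For a flower in a representing graph $G$, let $C_i$ be the set of colours of the edges of $G$ that lie inside $P_i$ or join $x_i$ to $A$. These sets are pairwise disjoint.

**Lemma 8.** *If a representing graph of a $T$-free colouring contains an $(a,d)$-flower, then $\rho(T_0)>a$ for every $d$-trunk $T_0$ of $T$.*

**Proof.** Suppose $T_0$ has a near-class $S$ with $|S|\le a$, and map $S$ into $A$. If there is an exceptional edge with neither end in $S$, use Lemma 5 to map its ends to roots $x_i,x_j$ with $\varphi(x_ix_j)\notin C_i\cup C_j$. Whichever type the exceptional edge has, discard the petal $P_l$, if there is one, for which $C_l$ contains the colour of its image.

Give each $v\in V(T_0)\setminus S$ its own petal, and embed $T_v$ there with $v$ at the root. For $v\in S$, give each component of $T_v-v$ its own petal, with the neighbour of $v$ at the root. The resulting copy of $T$ is rainbow, a contradiction. ∎

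## 3 Dense $T$-free colourings

**Proof of Theorem 5.** Write $b=b(T)\ge2$. Note that $p\ge1$, that $\lambda\in\{p-1,p-1/2\}$, and that
$$\frac{t-b-2}{2}\le\lambda. \tag{3.1}$$
In case (ii), inequality (3.1) says $b\ge g$, which follows from (T2).

In any representing graph, each nonempty set $X$ meets more than $\lambda|X|$ edges. So the minimum degree is at least $p$. If $\lambda=p-1/2$, then also no two vertices of degree $p$ are adjacent. Let $D$ be given by Lemma 7.

**Case 1.** *Every vertex sees fewer than $D$ colours.*

Put $c=4tD^2$, and suppose a representing graph $G$ has more than $\lambda m+c$ edges. Choose an edge $uv$ of $T$ whose deletion leaves trees $T_1\ni u$ and $T_2\ni v$ of orders $t-b$ and $b$.

Deleting at most $4tD$ vertices from $G$ removes at most $c$ edges. So by (3.1) and Lemma 3, we can find $2D$ copies of $T_1$ and $2D$ copies of $T_2$ in $G$, all disjoint. Let $u_i$ and $v_j$ be the images of $u$ and $v$ in these copies.

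For all $i$ and $j$, the colour of $u_iv_j$ occurs in the $i$-th copy of $T_1$ or in the $j$-th copy of $T_2$, since otherwise we have a rainbow $T$. One of these alternatives holds for at least half of the pairs $(i,j)$. Different copies have no colour in common, so some $v_j$ or some $u_i$ sees at least $D$ colours. This is a contradiction, so at most $\lambda m+c$ colours are used.

**Case 2.** *Some vertex sees at least $D$ colours.*

Choose a representing graph in which this vertex has degree at least $D$. By Lemma 7, it contains an $(a,d)$-flower with $a\ge1$ and $a+d=p$. The flower is strong if $\lambda=p-1/2$ and $d\ge1$. If $d=0$, it contains a rainbow $K_{p,N}$. It remains to show that $d=0$, and in case (i) that $T$ is a subdivided tree.

By Lemma 8, every $d$-trunk $T_0$ satisfies $\rho(T_0)>a\ge1$. In particular,
$$T_0\text{ is not a star, and both its classes have at least }a+1\text{ vertices.}\tag{3.2}$$

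*Suppose (i) holds.* Then $t\le2p+3$. Let $T_0$ be a minimal $d$-trunk. By Lemma 6, $|T_0|\le t-2d\le2a+3$. So the smaller class $X$ of $T_0$ has exactly $a+1$ vertices.

If $X$ contained a leaf, removing that leaf from $X$ would give a near-class of size $a$. Hence every vertex of $X$ has degree at least 2 in $T_0$, and $e(T_0)\ge2a+2$. It follows that $|T_0|=2a+3$, that $t=2p+3$, and that every vertex of $X$ has degree 2. Thus $T_0$ is a subdivided tree and $\lambda=p-1/2$. If $d=0$, then $T=T_0$ and we are done.

Assume $d\ge1$. Since $|T_0|=t-2d$, Lemma 6 shows that $T_0$ has exactly two support vertices. So $T_0$ is a path $v_0v_1\cdots v_{2a+2}$. By Lemma 6 again,
$$e(T_{v_0})+e(T_{v_1})=e(T_{v_{2a+1}})+e(T_{v_{2a+2}})=d,$$
and all other trees $T_{v_i}$ are trivial.

Let $R$ be the subtree formed by $v_{2a}$ and the component of $T-v_{2a}$ containing $v_{2a+1}$. It has $d+2$ edges, and $v_{2a}$ is one of its leaves. Let $\ell$ be another leaf of $R$, with neighbour $u$. As the flower is strong, each petal $P_i$ contains $R-\ell$ with $v_{2a}$ at $x_i$. Let $u_i$ be the image of $u$ in this copy.

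By Lemma 5, $\varphi(u_iu_j)\notin C_i\cup C_j$ for some $i\ne j$. Use the copy of $R-\ell$ in $P_i$, and map $\ell$ to $u_j$. Map $v_1,v_3,\dots,v_{2a-1}$ to $A$. Embed the rest of $T$ as in Lemma 8, using other petals $P_l$ with $\varphi(u_iu_j)\notin C_l$. This gives a rainbow $T$, a contradiction.

*Suppose (ii) holds.* Then $a+d=\rho-1$. Assume $d\ge1$.

Every branch at a centroid of $T$ has at most $b$ vertices. So if $d\ge b-1$, the centroid and its neighbours form a $d$-trunk, contrary to (3.2). Hence $d\le b-2$ and $a\ge\rho-b+1$.

Delete one leaf at each support vertex of $T$. This gives a $d$-trunk. Continue deleting leaves until we reach a minimal $d$-trunk $T_0$, and let $q$ be its number of support vertices.

If $q\ge3$, then (T1) and Lemma 6 give $t-|T_0|\ge\max\{3g,3d\}\ge g+2d$. Therefore $|T_0|\le2\rho-1-2d=2a+1$.

If $q=2$, then $T_0$ is a path with extra leaves at its two ends. By (T2),
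$$|T_0|\le\operatorname{diam}(T)+2\Delta(T)\le2(\rho-b)<2a+1.$$

Both possibilities contradict (3.2), so $d=0$. ∎

## 4 Anti-Ramsey number

Fix a colouring of $K_n$, and let $f(U)$ be the number of colours on the edges inside a vertex set $U$. The *$\lambda$-disintegration* starts with $U=V(K_n)$. As long as some nonempty $X\subseteq U$ satisfies $f(U)-f(U\setminus X)\le\lambda|X|$, it replaces $U$ by $U\setminus X$. We call the final set $U$ a *$\lambda$-core*. It is either empty or carries a $\lambda$-dense colouring. Writing $m=|U|$, we have
$$f(V(K_n))\le f(U)+\lambda(n-m).\tag{4.1}$$

We first determine the colourings that contain a rainbow $K_{p,N}$. In Claims 1 and 2, the parts of this graph are $A$ and $Y$, with $|A|=p$, and $B$ is the set of all vertices outside $A$. For $y\in Y$, let $C_y$ be the set of colours of the edges from $y$ to $A$. These sets are pairwise disjoint.

**Claim 1.** *Let $T$ be a subdivided tree with $2p+2$ edges, where $p\ge1$. If a $T$-free colouring contains a rainbow $K_{p,N}$, then all edges inside $B$ have the same colour.*

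**Proof.** We first observe the following.

$(*)$ *There is no path $yuv$ inside $B$, with $y\in Y$, whose two edges have distinct colours outside $C_y$.*

Otherwise, map a leaf of $T$ to $v$, its neighbour to $u$, and the next vertex to $y$. Map the other $p$ subdividing vertices to $A$. Map the remaining vertices to vertices $y'\in Y$ for which $C_{y'}$ avoids the two colours of the path. This is a rainbow $T$, which proves $(*)$.

For $u\in B$, let $Y_u=\{y\in Y\setminus\{u\}:\varphi(yu)\in C_y\}$. If $|Y_u|\ge2^t$, Lemma 5 gives $y,y'\in Y_u$ with $\varphi(yy')\notin C_y\cup C_{y'}$. Then the path $yy'u$ contradicts $(*)$. So $|Y_u|<2^t$.

Now let $uv$ and $uv'$ be edges inside $B$. Choose $y\in Y\setminus(Y_u\cup\{u,v,v'\})$ such that $C_y$ contains neither of their colours. By $(*)$, $\varphi(uv)=\varphi(yu)=\varphi(uv')$. The claim follows. ∎

**Claim 2.** *Let $T$ be typical and $p=\rho-1$. Suppose a $T$-free colouring of $K_m$ contains a rainbow $K_{p,N}$, and every vertex has at least $p$ private colours. Then the colouring is $\mathcal B(m,p)$.*

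**Proof.** By (T3), $\Delta(T)\ge3$ and $\operatorname{diam}(T)\ge5$. So (T2) gives $p-5\ge b$.

Let $S$ be a near-class of size $p+1$. If $S$ had no exceptional edge, then by (T3) it would contain a leaf, and removing that leaf would give a smaller near-class. So $S$ has an exceptional edge $e$. By (T3) there is a cherry $w\notin S$, with leaf neighbours $\ell,\ell'\in S$ and third neighbour $s\in S$, such that $e$ avoids all four of these vertices.

Call an edge inside $B$ *special* if its colour is private to one of its ends. We show that there are no special edges.

Let $xv$ be special, with colour $\alpha$, and suppose the edges from $x$ to $A$ use at least six colours. Let $Y'$ be the set of $y\in Y\setminus\{x,v\}$ such that $C_y$ contains neither $\alpha$ nor a colour of an edge from $x$ to $A$. Then $|Y'|\ge N-p-3$. Choose an image $\hat e$ for $e$ as follows.

- If both ends of $e$ lie in $S$, take any edge inside $A$.
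- Otherwise, use Lemma 5 to take an edge $yy'$ inside $Y'$ whose colour is not in $C_y\cup C_{y'}$.

Since $\hat e$ avoids $x$ and $v$, we have $\varphi(\hat e)\ne\alpha$. Among the six colours we can find $z,z'\in A$, not on $\hat e$, such that $\varphi(xz)$, $\varphi(xz')$, $\alpha$ and $\varphi(\hat e)$ are distinct.

Map $w,\ell,\ell',s$ to $x,v,z,z'$, and map $e$ to $\hat e$. Map the rest of $S$ into $A$. Map the remaining vertices to vertices $y\in Y'$ with $\varphi(\hat e)\notin C_y$. This is a rainbow $T$, a contradiction.

Thus each end of a special edge has at least $p-5$ private colours that occur only inside $B$. Every edge with such a colour is again special. Suppose special edges exist, and choose one edge of each such colour. We obtain a rainbow graph $H$ inside $B$, with $\delta(H)\ge p-5\ge b$, none of whose colours appears at a vertex of $A$.

Choose an edge $u_1u_2$ of $T$ whose deletion leaves trees $T_1\ni u_1$ and $T_2\ni u_2$, with $|T_2|=b$. Embed $T_2$ greedily in $H$. Either class of $T_1$, together with the smaller class of $T_2$, is a near-class of $T$. So each class of $T_1$ has at least $\rho-b/2$ vertices. Hence, by (T2), each has at most
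$$t-b-(\rho-b/2)\le t-\rho-g=p$$
vertices. Map the class containing $u_1$ into $A$. Map the other class to unused vertices $y\in Y$ for which $C_y$ avoids the colour of the image of $u_1u_2$. This again gives a rainbow $T$. So there are no special edges.

Consequently, for each $u\in B$, the $p$ edges from $u$ to $A$ have distinct colours, and these colours appear on no other edge.

Suppose that at least two colours occur on the edges inside $A$ or inside $B$. Both sets have at least five vertices, so two intersecting edges in either set are disjoint from a common third edge in that set. It follows that there are disjoint edges $\hat e,\hat e'$ of different colours, each inside $A$ or inside $B$. We may choose $\hat e$ inside $A$ if the ends of $e$ lie in $S$, and inside $B$ otherwise. Map $e$ to $\hat e$.

- If $\hat e'$ is inside $B$, map $w\ell$ to $\hat e'$ and map $S\setminus\{\ell\}$ onto $A$.
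- If $\hat e'$ is inside $A$, map $ws$ to $\hat e'$ and map $(S\setminus\{\ell,\ell'\})\cup\{w\}$ onto $A$.

In each case map the other vertices into $B$. We obtain a rainbow $T$, a contradiction. Hence the colouring is $\mathcal B(m,p)$. ∎

**Claim 3.** *A uniformly random labelled tree $T$ on $t$ vertices is typical with probability tending to 1.*

**Proof.** Define the *imbalance* of a tree as the absolute difference of its class sizes. Then $t-2\rho$ is the maximum, over all edges $e$, of the sum of the imbalances of the two components of $T-e$.

The graph $K_{i,s-i}$ has $i^{s-i-1}(s-i)^{i-1}\le(s/2)^s$ spanning trees. So a uniformly random tree on $s$ labelled vertices has a class of size $i$ with probability at most $s^2\binom si2^{-s}$. By the Chernoff bound, for $s\le t$ its imbalance exceeds $t^{2/3}$ with probability at most $2t^2e^{-t^{1/3}/2}$.

Conditioned on a given vertex set being one side of an edge of $T$, the tree induced on that set is uniform. Hence the expected number of sides with imbalance exceeding $t^{2/3}$ is at most $4t^3e^{-t^{1/3}/2}=o(1)$. So $g\le2t^{2/3}+1$ with probability tending to 1.

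Now (T1) follows from Lemma 2(2) with $R=K_2$, and (T2) follows from Lemma 2(1) and 2(3).

For (T3), let $Q$ be the rooted tree whose root has two children: one is a cherry, and the other has a cherry as its only child. The two cherries are at distance 3. Let $R$ consist of a root joined to the roots of two copies of $Q$. If $R$ is cut off by an edge of $T$, then every edge of $T$ avoids one of these two copies of $Q$. So (T3) follows from Lemma 2(2). ∎

**Proof of Theorem 3.** Take $\lambda=(k-3)/2=(t-4)/2$. Consider a $T$-free colouring of $K_n$ and apply Theorem 5(i) to a $\lambda$-core. By (4.1), either the colouring uses at most $\lambda n+c$ colours, or $T$ is a subdivided tree and there is a rainbow $K_{p,N}$ with $k=2p+2$. This proves part 2.

Now let $T$ be a subdivided tree. For any edge $e$, root the original tree at the end of $e$ that is an original vertex, and match each subdividing vertex to its child. This is a matching of size $p+1$ in $T-e$. Hence no $p$ vertices cover all but one edge of $T$, and $\mathcal A(n,p)$ is $T$-free.

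For large $n$, the colouring $\mathcal A(n,p)$ uses more than $\lambda n+c=(p-1/2)n+c$ colours. So every extremal colouring contains a rainbow $K_{p,N}$. By Claim 1, it uses at most $\binom p2+p(n-p)+1$ colours, with equality only for $\mathcal A(n,p)$. ∎

**Proof of Theorem 4.** Put $p=\rho-1$ and $\lambda=p-1/2$. In a rainbow copy of $T$ in $\mathcal B(n,p)$, the vertices lying in $A$ would form a near-class of size less than $\rho$. So $\mathcal B(n,p)$ is $T$-free.

Consider any $T$-free colouring with at least $p(n-p)+1$ colours, and let $U$ be a $\lambda$-core with $m$ vertices. By (4.1),
$$f(U)\ge p(m-p)+1+\frac{n-m}2=\lambda m+\frac n2-p^2+1.\tag{4.2}$$
For large $n$ this exceeds $\lambda m+c$. So Theorem 5(ii) gives a rainbow $K_{p,N}$ inside $U$.

The colouring on $U$ is $\lambda$-dense, so each of its vertices has at least $p$ private colours. By Claim 2 it is $\mathcal B(m,p)$, and $f(U)=p(m-p)+1$. Now (4.2) forces $m=n$. The last assertion of the theorem is Claim 3. ∎

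## References

[1] D. Aldous, Asymptotic fringe distributions for general families of random trees, *Ann. Appl. Probab.* 1 (1991).

[2] D. Aldous, Recursive self-similarity for random trees, random triangulations and Brownian excursion, *Ann. Probab.* 22 (1994).

[3] P. Erdős and R. Rado, Intersection theorems for systems of sets, *J. London Math. Soc.* 35 (1960).

[4] P. Erdős, M. Simonovits and V. T. Sós, Anti-Ramsey theorems, in *Infinite and Finite Sets*, North-Holland, 1975.

[5] C. Fang, E. Győri, M. Lu and J. Xiao, On the anti-Ramsey number of forests, *Discrete Appl. Math.* 291 (2021).

[6] A. Ghalavand, Spanning even linear forests with isolated edges share the anti-Ramsey numbers of perfect matchings, arXiv:2610.11441.

[7] J. Hyde and B. Reed, Graphs of minimum degree at least $\lfloor d/2\rfloor$ and large enough maximum degree embed every tree with $d$ vertices, *Procedia Comput. Sci.* 223 (2023).

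[8] T. Jiang, Edge-colorings with no large polychromatic stars, *Graphs Combin.* 18 (2002).

[9] T. Jiang, Anti-Ramsey numbers of subdivided graphs, *J. Combin. Theory Ser. B* 85 (2002).

[10] T. Jiang and D. B. West, Edge-colorings of complete graphs that avoid polychromatic trees, *Discrete Math.* 274 (2004).

[11] G. N. Kopylov, Maximal paths and cycles in a graph, *Dokl. Akad. Nauk SSSR* 234 (1977).

[12] J. J. Montellano-Ballesteros, On totally multicolored stars, *J. Graph Theory* 51 (2006).

[13] J. W. Moon, *Counting Labelled Trees*, Canadian Mathematical Monographs 1, 1970.

[14] O. Riordan and A. Scott, A short proof of the Erdős–Sós conjecture, preprint, 2026 (cited from memory).

[15] M. Simonovits and V. T. Sós, On restricted colourings of $K_n$, *Combinatorica* 4 (1984).

[16] T.-Y. Xie and L.-T. Yuan, On the anti-Ramsey numbers of linear forests, *Discrete Math.* 343 (2020).

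[17] L.-T. Yuan, The anti-Ramsey number for paths, preprint, 2021.

[18] X. Zhu and Y. Chen, Generalized Turán number for linear forests, arXiv:2109.01809.
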